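# On Leray's problem for steady shear-thickening fluids with large flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady flows with viscosity $\mu_0+\mu_1|\mathcal D(v)|^{p-2}$, where $p>2$ and $\mu_0\ge0$, in two- and three-dimensional domains with cylindrical outlets and no-slip walls. For $p>3$ we solve Leray's problem for all sufficiently large fluxes. For $p\ge3$ and $\mu_0>0$ we solve it for every flux if the outlets are thin enough. The junction is arbitrary, and the cross sections may be any smooth or convex domains. In these cases every solution whose dissipation grows at most linearly tends to Poiseuille flow, with an exponential estimate that is uniform in the flux. We show that this estimate fails for $2<p<3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, consist of a bounded junction $\Omega_0$ and $N$ disjoint outlets which, in their own Cartesian coordinates, have the form
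$$\Omega_i=(0,\infty)\times\Sigma_i,\qquad 1\le i\le N .$$
An incompressible flow that vanishes on $\partial\Omega$ has a constant flux $\alpha_i$ through $\Omega_i$, and $\sum_i\alpha_i=0$. Leray's problem asks for a steady flow with given fluxes that tends to the corresponding Poiseuille flow in each outlet.

For the Navier–Stokes equations, C. J. Amick [1] solved this problem for small fluxes. O. A. Ladyzhenskaya and V. A. Solonnikov [10] constructed, for arbitrary fluxes, solutions whose Dirichlet integral grows at most linearly, but they identified the limit at infinity only for small fluxes. Recent work on large fluxes concerns straight domains. It includes large axisymmetric solutions in a circular pipe [17], local uniqueness of Poiseuille flow in a strip [7], and rigidity of axisymmetric flows without backflow [15].

For a non-Newtonian fluid of Ladyzhenskaya's type the equations are
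$$
\begin{cases}
-\operatorname{div}\big((\mu_0+\mu_1|\mathcal D(v)|^{p-2})\mathcal D(v)\big)+v\cdot\nabla v+\nabla\pi=0&\text{in }\Omega,\\
\operatorname{div}v=0&\text{in }\Omega,\\
v=0&\text{on }\partial\Omega,\\
\int_{\Sigma_i}v\cdot n\,dS=\alpha_i,&1\le i\le N,
\end{cases}\tag{1.1}
$$
where $\mathcal D(v)$ is the symmetric part of $\nabla v$. The case $p=3$ is Smagorinsky's model.

G. P. Galdi [5] solved Leray's problem for $p>2$, $\mu_0>0$ and small fluxes. E. Marušić-Paloka [13] treated $\mu_0=0$ and small fluxes. As noted in [18], his argument uses the explicit Poiseuille profile and appears to be confined to circular sections. For shear-thinning fluids and for smooth viscosity laws, see [8] and [14]. G. J. Dias and M. M. Santos [4], and J. Yang and H. Yin [18], extended the existence theorem of [10] to (1.1) with arbitrary fluxes. Their uniqueness theorems require small fluxes and, when $\mu_0=0$, a pointwise lower bound on $|\mathcal D(v)|$. Thus two questions remained: what happens at large flux, and how to treat general cross sections when $\mu_0=0$.

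We address both questions by means of the Reynolds numbers
$$
R_i=\frac{|\alpha_i|}{\mu_0+\mu_1|\alpha_i|^{p-2}}\qquad(R_i=0\text{ if }\alpha_i=0).\tag{1.2}
$$
We find a constant $\kappa>0$, depending only on $p$ and the cross sections, such that Leray's problem is solvable whenever all $R_i\le\kappa$. Moreover, *every* Ladyzhenskaya–Solonnikov solution then solves it (Theorems 6.1 and 6.2). This covers

* all sufficiently large fluxes, if $p>3$;
* all fluxes, if $p\ge3$ and $\mu_0^{p-3}\mu_1\ge\kappa^{2-p}$;
* small fluxes with general cross sections and $\mu_0=0$, if $2<p<3$.

To our knowledge, this is the first solution of Leray's problem with no-slip walls and arbitrarily large flux in a general distorted channel or pipe. In a straight pipe we also obtain global uniqueness (Theorem 6.3). For $p\ge3$ the entrance length stays bounded as the flux grows (Theorem 7.1). The exponent $3$ is sharp for this uniform estimate (Theorem 7.2).

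The results have limits. The Newtonian problem at large flux is not settled here. For $p>3$ a bounded interval of intermediate fluxes may be left uncovered. In a distorted domain we prove uniqueness only asymptotically, as the flux tends to infinity.

We now describe the proofs. Let $v_P=U(y)\mathbf e_1$ be a Poiseuille flow of flux $\alpha$, and let $\nu_P$ be its viscosity. The energy method compares the production term, of size $|\alpha|\int|u|^2$, with the dissipation $\int\nu_P|\mathcal D(u)|^2$ of the perturbation $u$. Although $\nu_P$ is typically of size $\mu_0+\mu_1|\alpha|^{p-2}$, it drops to $\mu_0$ at the critical points of $U$. Korn's inequality therefore sees only $\mu_0$. Our main tool is a local form of the inequality
$$
(\mu_0+\mu_1|\alpha|^{p-2})\int|u|^2\le C(\Sigma,p)\int\nu_P|\mathcal D(u)|^2,\tag{1.3}
$$
whose constant is independent of $\alpha,\mu_0,\mu_1$. It needs no description of the critical set of $U$.

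To prove (1.3), we first bound $1/\nu_P$ in $L^1(\Sigma)$, following an idea of L. Damascelli and B. Sciunzi [3]. An inequality of M. J. Strauss [16] then controls the transversal components of $u$ on each section. The axial component is recovered by testing the Poiseuille equation with $u_1^2$. With (1.3) in hand, we apply the Saint-Venant method of [10].

In §2 we formulate the problems, and §3 collects preliminary facts. Inequality (1.3) is proved in §4. In §5 we derive energy estimates and solve the truncated problems. Leray's problem is solved in §6, and §7 describes the behaviour at large flux.

## 2. Descriptions of the problems

Throughout, $p>2$, $\mu_0\ge0$, $\mu_1>0$, and
$$\nu(s)=\mu_0+\mu_1s^{p-2},\qquad \mathcal S(A)=\nu(|A|)A,\qquad m_i=\nu(|\alpha_i|),\qquad \alpha=\max_i|\alpha_i| .$$
In an outlet we write $x=(x_1,y)$ and $u=(u_1,u')$, and $\nabla'$ is the gradient in $y$. Put
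$$\Omega_i(t)=(0,t)\times\Sigma_i,\qquad\Omega(t)=\Omega_0\cup\bigcup_i\Omega_i(t),\qquad\omega_l^i=(l,l+1)\times\Sigma_i .$$
We assume that the lateral boundaries of the outlets lie in $\partial\Omega$, and that $\Omega(t)$ is a bounded Lipschitz domain for $t\ge1$. Each $\Sigma_i\subset\mathbb R^{d-1}$ is a bounded domain which is **smooth or convex**.

Let $X$ be the space of solenoidal fields that vanish on $\partial\Omega$ and belong to $W^{1,p}(\Omega(t))$ for every $t$. A *test field* is an element of $X$ with bounded support; its fluxes vanish. A *weak solution* of (1.1) is a field $v\in X$ with fluxes $\alpha_i$ such that
$$
\int_\Omega\mathcal S(\mathcal D(v)):\mathcal D(\phi)+(v\cdot\nabla v)\cdot\phi\;dx=0\tag{2.1}
$$
for all test fields $\phi$. This is the usual notion, since smooth compactly supported solenoidal fields are dense among the test fields [6, §III.4].

The Poiseuille flow in $\Omega_i$ is $v_{P_i}=U_i(y)\mathbf e_1$, where, for a constant $G_i$,
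$$
-\tfrac12\nabla'\cdot(\nu_{P_i}\nabla'U_i)=G_i,\qquad U_i|_{\partial\Sigma_i}=0,\qquad\int_{\Sigma_i}U_i\,dy=\alpha_i,\tag{2.2}
$$
and $\nu_{P_i}=\nu(|\mathcal D(v_{P_i})|)=\nu(|\nabla'U_i|/\sqrt2)$.

**Ladyzhenskaya–Solonnikov Problem I.** *Find a weak solution such that*
$$\sup_{t\ge1}\,t^{-1}\int_{\Omega_i(t)}|\nabla v|^p\,dx<\infty,\qquad1\le i\le N.\tag{2.3}$$

**Leray's problem.** *Find a weak solution such that*
$$\int_{\Omega_i}|\nabla(v-v_{P_i})|^p\,dx<\infty,\qquad1\le i\le N.\tag{2.4}$$

Clearly (2.4) implies (2.3). It also implies that $\|v-v_{P_i}\|_{W^{1,p}(\omega^i_l)}\to0$ as $l\to\infty$. In particular, the convergence to Poiseuille flow is uniform when $p>d$.

The letters $c,C$ denote positive constants that depend only on $p$ and the cross sections involved. The letter $K$ denotes constants that may also depend on $\Omega,\mu_0,\mu_1$. None of them depends on the fluxes. We omit the index $i$ when a single outlet is considered.

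## 3. Preliminary results

**Lemma 3.1.** *For matrices $A,B$ and $H=A-B$,*
$$(\mathcal S(A)-\mathcal S(B)):H\ge2^{-p}\big(\nu(|B|)|H|^2+\mu_1|H|^p\big),\tag{3.1}$$
$$|\mathcal S(A)-\mathcal S(B)|\le C\big(\nu(|B|)|H|+\mu_1|H|^{p-1}\big).\tag{3.2}$$

**Proof.** The left side of (3.1) equals
$$\tfrac12\big(\nu(|A|)+\nu(|B|)\big)|H|^2+\tfrac12\big(\nu(|A|)-\nu(|B|)\big)\big(|A|^2-|B|^2\big).$$
The second term is nonnegative, and $\max\{|A|,|B|\}\ge|H|/2$. This gives (3.1). Inequality (3.2) follows from $|\mathcal S'(A)|\le(p-1)\nu(|A|)$. $\square$

The next lemma states two standard facts, Korn's inequality and Bogovskii's theorem (for the latter see [6, §III.3]).

**Lemma 3.2.** *Let $\omega$ be a bounded Lipschitz domain and $1<q<\infty$.*

*(i) If $u$ vanishes on a fixed nonempty open part of $\partial\omega$, then $\|u\|_{W^{1,q}(\omega)}$ is bounded by a constant times $\|\mathcal D(u)\|_{q,\omega}$.*

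*(ii) There is a linear operator $\mathcal B$, independent of $q$, which is bounded from $\{h\in L^q(\omega):\int_\omega h=0\}$ to $W^{1,q}_0(\omega)$ and satisfies $\operatorname{div}\mathcal Bh=h$.*

We use the same operator $\mathcal B$, up to translation, on all cells of an outlet. A *cutoff* is a continuous function $\zeta:\Omega\to[0,1]$ with bounded support which is constant on $\Omega(2)$ and, on each cell $\omega^i_l$, is an affine function of $x_1$ with slope $\zeta'\in\{0,\pm1\}$. For integers $k\ge2$, $\zeta_k$ is the cutoff equal to $1$ on $\Omega(k)$ and to $0$ outside $\Omega(k+1)$. If $u\in X$ has zero fluxes, then
$$
\Phi_\zeta u=\zeta u-\sum_{i,l}\zeta'\,b^i_l,\qquad b_l^i=\mathcal B\big(u_1|_{\omega^i_l}\big),\tag{3.3}
$$
is a test field.

The following inequality is due to Strauss [16]. We include the short proof.

**Lemma 3.3.** *For $z\in W_0^{1,1}(\Sigma;\mathbb R^{d-1})$ one has $\|z\|_{2,\Sigma}\le C\|\mathcal D(z)\|_{1,\Sigma}$.*

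**Proof.** The case $d=2$ is immediate. Let $d=3$ and $z\in C_0^\infty(\Sigma)$. For a unit vector $\xi$,
$$|z(y)\cdot\xi|\le\int_{\mathbb R}|\mathcal D(z)(y+s\xi)|\,ds .$$
By Fubini's theorem, $\int|z\cdot\xi||z\cdot\tilde\xi|\,dy\le\|\mathcal D(z)\|_1^2/|\det(\xi,\tilde\xi)|$ for nonparallel unit vectors $\xi,\tilde\xi$. Fix three pairwise nonparallel unit vectors $\xi_j$. A nonzero vector is orthogonal to at most one of them, so $|z|^2\le C\sum_{j<k}|z\cdot\xi_j||z\cdot\xi_k|$. Integration completes the proof. $\square$

Finally, we need a local monotonicity argument in the spirit of [4].

**Lemma 3.4.** *Let $\mu_{0,n}$ and $\rho_n$ be convergent sequences of nonnegative numbers, and put $\mathcal S_n(A)=(\mu_{0,n}+\mu_1|A|^{p-2})A$. Let $v_n\in X$ have the same fluxes and be bounded in every $W^{1,p}(\Omega(k))$. Assume that, for each $k$ and all large $n$,*
$$\int_\Omega\mathcal S_n(\mathcal D(v_n)):\mathcal D(\phi)+\rho_n(v_n\cdot\nabla v_n)\cdot\phi\;dx=0$$
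*for all test fields vanishing outside $\Omega(k)$. Then a subsequence converges strongly in every $W^{1,p}(\Omega(k))$, and its limit satisfies the identity with the limiting coefficients.*

**Proof.** Along a subsequence, $z_n=v_n-v$ tends to zero weakly in $W^{1,p}(\Omega(k))$, and strongly in $L^p(\Omega(k))\cap L^3(\Omega(k))$, for every $k$. Take $\phi=\Phi_{\zeta_k}z_n$. The correctors in (3.3) tend to zero in $W^{1,p}$, and $v_n\cdot\nabla v_n$ is locally bounded in $L^{3/2}$. Hence
$$\int\zeta_k\,\mathcal S_n(\mathcal D(v_n)):\mathcal D(z_n)\to0 .$$
By weak convergence, the same holds with $\mathcal S_n(\mathcal D(v))$ in place of $\mathcal S_n(\mathcal D(v_n))$. Now (3.1) and Korn's inequality give $z_n\to0$ in $W^{1,p}(\Omega(k))$, and we may pass to the limit. $\square$

## 4. Poiseuille flows and a weighted Korn inequality

In this section we fix one cross section $\Sigma$, and $\alpha$ denotes its flux, which may have either sign. Suppose first that $\alpha\ne0$, and put
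$$m=\nu(|\alpha|),\qquad\theta=\mu_0/m\in[0,1),\qquad\eta(s)=\theta+(1-\theta)(s^2/2)^{(p-2)/2},\qquad U=\alpha W .$$
Then $\nu_P=m\,\eta(|\nabla W|)$, and (2.2) becomes
$$
-\operatorname{div}\big(\eta(|\nabla W|)\nabla W\big)=g,\qquad W|_{\partial\Sigma}=0,\qquad\int_\Sigma W\,dy=1,\tag{4.1}
$$
where $g=2G/(m\alpha)$. Let $\Psi(s)=\int_0^s t\eta(t)\,dt$. The unique solution of (4.1) is the minimizer of $\int\Psi(|\nabla W|)$ in $W_0^{1,p}(\Sigma)$ under the constraint $\int W=1$. We denote by $W^0$ the solution for $\theta=0$.

**Lemma 4.1.** *Uniformly in $\theta\in[0,1)$,*
$$
c\le g\le C,\qquad\|\nabla W\|_\infty\le C,\qquad\int_\Sigma\frac{dy}{\eta(|\nabla W|)}\le C.\tag{4.2}
$$
*Moreover, $W\to W^0$ in $W^{1,p}(\Sigma)$ as $\theta\to0$.*

**Proof.** *Step 1. The pressure gradient.* Testing (4.1) with $W$ gives $g=\int\eta(|\nabla W|)|\nabla W|^2$. Since $s^2\eta(s)\le p\Psi(s)$, comparison with a fixed admissible function gives $g\le C$. Poincaré's inequality gives $\int|\nabla W|\ge c$. Jensen's inequality for the convex increasing function $s^2\eta(s)$ then gives $g\ge c$.

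*Step 2. The gradient bound.* For $0\le\varepsilon\le1$ put
$$\eta_\varepsilon(s)=\theta+(1-\theta)\big((\varepsilon^2+s^2)/2\big)^{(p-2)/2}.$$
Let $W_\varepsilon\in W_0^{1,p}(\Sigma)$ solve $-\operatorname{div}(\eta_\varepsilon(|\nabla W_\varepsilon|)\nabla W_\varepsilon)=g$, with the same $g$. For $\varepsilon=0$ this solution is $W$.

Every point of $\partial\Sigma$ is touched by an exterior ball $B_{r_0}(y_0)$ of a fixed radius; we take $r_0=1$ if $\Sigma$ is convex. With $n=d-1$, $L=r_0+\operatorname{diam}\Sigma$ and $r=|y-y_0|$, define $Z(r)$ on $[r_0,L]$ by
$$Z(r_0)=0,\qquad\eta_\varepsilon(Z')Z'=\frac{g(L^n-r^n)}{n\,r^{n-1}} .$$
Then $Z$ solves the same equation as $W_\varepsilon$. Also $0\le Z'\le C$, because $\eta_\varepsilon(s)\ge1$ for $s\ge\sqrt2$. By comparison $0\le W_\varepsilon\le Z$, and therefore
$$0\le W_\varepsilon\le C_0\operatorname{dist}(\cdot,\partial\Sigma).$$

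Extend $W_\varepsilon$ by zero. For any vector $h$, the function $(W_\varepsilon(\cdot+h)-W_\varepsilon-C_0|h|)_+$ vanishes outside $\Sigma\cap(\Sigma-h)$. We test the equations of $W_\varepsilon(\cdot+h)$ and $W_\varepsilon$ with it and subtract. Strict monotonicity shows that it vanishes identically. Thus $|\nabla W_\varepsilon|\le C_0$.

*Step 3. The reciprocal of the viscosity.* Let $\Sigma$ be smooth and $\varepsilon>0$, and write $w=W_\varepsilon$. By Step 2 the equation is uniformly elliptic along $w$, so classical regularity theory [11, Chapter 4] gives $w\in C^\infty(\overline\Sigma)$. Let $A$ be the Jacobian matrix of $\xi\mapsto\eta_\varepsilon(|\xi|)\xi$ at $\xi=\nabla w$. Then
$$\eta_\varepsilon I\le A\le(p-1)\eta_\varepsilon I,\qquad A_{jk}w_{jk}=-g,\qquad\partial_j(A_{jk}w_{kl})=0 .$$
The first two relations give $g^2/\eta_\varepsilon\le C\eta_\varepsilon|\nabla^2w|^2$.

On $\partial\Sigma$ we have $\nabla w=w_{\mathbf n}\mathbf n$, where $\mathbf n$ is the outer normal. Hence $A\mathbf n=A_{\mathbf{nn}}\mathbf n$ and
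$$A_{\mathbf{nn}}w_{\mathbf{nn}}+\eta_\varepsilon Hw_{\mathbf n}=-g .$$
Here $H\ge-1/r_0$ is the curvature of $\partial\Sigma$, with $H=0$ if $d=2$. Multiplying the differentiated equation by $w_l$ and integrating, we obtain
$$
\int_\Sigma\eta_\varepsilon|\nabla^2w|^2\le\int_\Sigma A_{jk}w_{jl}w_{kl}
=\int_{\partial\Sigma}A_{\mathbf{nn}}w_{\mathbf n}w_{\mathbf{nn}}
=-\int_{\partial\Sigma}\big(gw_{\mathbf n}+\eta_\varepsilon Hw_{\mathbf n}^2\big)\le C .
$$
Consequently $\int_\Sigma1/\eta_\varepsilon(|\nabla W_\varepsilon|)\le C$.

Since $\eta_\varepsilon\to\eta$ uniformly on $[0,C_0]$, testing the difference of the equations with $W_\varepsilon-W$ shows that $\nabla W_\varepsilon\to\nabla W$ in $L^p$. Fatou's lemma gives the last bound in (4.2).

If $\Sigma$ is convex, exhaust it by an increasing sequence of smooth convex domains, and solve the Dirichlet problem on each with the same $g$. The bound just proved is uniform, since the diameters and perimeters are bounded and $H\ge0$. The solutions minimize a uniformly convex functional over increasing subspaces with dense union. They therefore converge to $W$ in $W_0^{1,p}(\Sigma)$, and Fatou's lemma applies again.

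*Step 4.* Subtract the equations of $W$ and $W^0$ and test with $W-W^0$, which has integral zero. The gradient bound and monotonicity give $\|\nabla(W-W^0)\|_p^p\le C\theta$. $\square$

In the original variables, for every real $\alpha$,
$$|v_P|+|\nabla v_P|\le C|\alpha|,\qquad\nu_P\le Cm.\tag{4.3}$$

**Theorem 4.1.** *Let $\alpha\in\mathbb R$, $\omega=(0,1)\times\Sigma$ and $\hat\omega=(-1,2)\times\Sigma$. If $u\in W^{1,2}(\hat\omega)$ vanishes on the lateral boundary, then*
$$
m\int_\omega|u|^2\,dx\le C\int_{\hat\omega}\nu_P|\mathcal D(u)|^2\,dx,\tag{4.4}
$$
*where $C$ depends only on $\Sigma$ and $p$.*

**Proof.** If $\alpha=0$, then $\nu_P=m$ and (4.4) is Korn's inequality. Let $\alpha\ne0$, and put $\eta=\eta(|\nabla W|)$ and $J=\int_{\hat\omega}\eta|\mathcal D(u)|^2$. We must show that $\int_\omega|u|^2\le CJ$.

On each section, the symmetric gradient of $u'$ in $y$ is a submatrix of $\mathcal D(u)$. Lemma 3.3 and (4.2) give, for almost every $x_1$,
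$$\int_\Sigma|u'|^2\le C\Big(\int_\Sigma|\mathcal D(u)|\Big)^2\le C\int_\Sigma\frac1\eta\int_\Sigma\eta|\mathcal D(u)|^2 .$$
Hence
$$\int_{\hat\omega}|u'|^2\le CJ.\tag{4.5}$$

Next let $\tau=\eta\nabla W$. This field is independent of $x_1$, and $|\tau|\le C\sqrt\eta\le C$. Choose $\xi\in C_0^\infty(-1,2)$ with $0\le\xi\le1$ and $\xi=1$ on $(0,1)$. Test (4.1) with $\xi(x_1)^2u_1^2$ and integrate in $x_1$. With $\mathcal D_{1'}=(\mathcal D_{1j}(u))_{j\ge2}$, we have $\nabla'u_1=2\mathcal D_{1'}-\partial_1u'$. An integration by parts in $x_1$ then yields
$$
\begin{aligned}
g\int\xi^2u_1^2&=2\int\xi^2u_1\,\tau\cdot\nabla'u_1\\
&=4\int\xi^2u_1\,\tau\cdot\mathcal D_{1'}+2\int\xi^2\,\mathcal D_{11}(u)\,\tau\cdot u'+4\int\xi\xi'u_1\,\tau\cdot u' .
\end{aligned}
$$
By (4.5), the right side is at most $CJ^{1/2}\|\xi u_1\|_2+CJ$. Since $g\ge c$, we conclude that $\|\xi u_1\|_2^2\le CJ$. $\square$

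## 5. Energy estimates and solutions in bounded truncated domains

We return to the notation $\alpha=\max_i|\alpha_i|$. The field equal to $\min\{x_1,1\}v_{P_i}$ in each $\Omega_i$, and to zero elsewhere, has divergence supported in $\overline{\Omega(1)}$. The integral of this divergence is $\sum\alpha_i=0$. Correcting the field by Lemma 3.2(ii) on $\Omega(1)$, we obtain $a\in X$ with fluxes $\alpha_i$ such that
$$a=v_{P_i}\ \text{ in }\Omega_i\setminus\Omega_i(1),\qquad\|a\|_{W^{1,p}(\Omega(2))}\le K\alpha .$$

For a test field $\phi$, set
$$F(\phi)=\int_\Omega\mathcal S(\mathcal D(a)):\mathcal D(\phi)+(a\cdot\nabla a)\cdot\phi\;dx .$$
By (2.2), and because $\phi$ has zero flux, the contribution of $\Omega_i\setminus\Omega_i(1)$ to $F(\phi)$ is
$$\frac12\int_{x_1>1}\nu_{P_i}\nabla'U_i\cdot(\nabla'\phi_1+\partial_1\phi')\,dx=-\frac12\int_{x_1=1}\nu_{P_i}\nabla'U_i\cdot\phi'\,dy .$$
Hence (4.3) and the trace theorem give
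$$
|F(\phi)|\le K\big(\nu(\alpha)\alpha+\alpha^2\big)\|\phi\|_{W^{1,p}(\Omega(1))}.\tag{5.1}
$$

For $u\in X$ with zero fluxes, define the excess dissipation
$$f=\nu(|\mathcal D(a)|)|\mathcal D(u)|^2+\mu_1|\mathcal D(u)|^p .$$
In each outlet, put
$$E_l=\int_{\omega_l}f,\qquad\hat E_l=E_{l-1}+E_l+E_{l+1},\qquad B_l=\hat E_l+\|u\|_{3,\omega_l}^3 .$$
For $l\ge2$, Theorem 4.1 together with the inequalities of Korn and Sobolev gives
$$
m\|u\|_{2,\omega_l}^2\le C\hat E_l,\qquad\mu_1\|u\|^p_{W^{1,p}(\omega_l)}\le CE_l,\qquad\|u\|_{3,\omega_l}^3\le C(E_l/\mu_1)^{3/p}.\tag{5.2}
$$

If $p\ge3$ and $m>0$, the cubic term also admits a linear bound. We use $|u|^3\le s|u|^2+s^{3-p}|u|^p$ with $s=(m/\mu_1)^{1/(p-2)}$, and obtain
$$
\|u\|_{3,\omega_l}^3\le C\Lambda\hat E_l,\qquad\Lambda=s/m=(m^{p-3}\mu_1)^{-1/(p-2)}.\tag{5.3}
$$

By (4.3) and (5.2), there is $C_1=C_1(\Sigma,p)$ such that
$$\int_{\omega_l}|\nabla a||u|^2\le C_1R\hat E_l,\qquad l\ge2.\tag{5.4}$$
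For each outlet we now fix
$$\kappa_i=\min\Big\{1,\ \frac{2^{-p}}{6C_1(\Sigma_i,p)}\Big\},\qquad\kappa=\min_i\kappa_i .$$

**Lemma 5.1.** *Let $u\in X$ have zero fluxes and let $\zeta$ be a cutoff. Suppose that (2.1) holds for $v=a+u$ and $\phi=\Phi_\zeta u$, and that $R_i\le\kappa_i$ in each outlet on which $\zeta\not\equiv0$. Then*
$$
2^{-p}\int_\Omega\zeta f\le\int_{\Omega(2)}\zeta|\nabla a||u|^2+|F(\phi)|+\frac{2^{-p}}6\sum_{\zeta\not\equiv0}\hat E^i_l+C\sum_{\zeta'\ne0}B^i_l,\tag{5.5}
$$
*where the sums run over the cells $\omega_l^i$, $l\ge2$, with the indicated property.*

**Proof.** Put $T=\mathcal S(\mathcal D(v))-\mathcal S(\mathcal D(a))$. Equation (2.1) reads
$$\int T:\mathcal D(\phi)+(v\cdot\nabla u+u\cdot\nabla a)\cdot\phi=-F(\phi).$$
Insert (3.3) and integrate the convective terms by parts. This gives
$$\int\zeta\,T:\mathcal D(u)+\int\zeta(u\cdot\nabla a)\cdot u+F(\phi)=\sum_{i,l}\zeta'I^i_l,$$
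where
$$I_l=\int_{\omega_l}T:(\nabla b_l-\mathbf e_1\otimes u)+\tfrac12v_1|u|^2-(v\cdot\nabla b_l)\cdot u-(u\cdot\nabla b_l)\cdot a .$$
By (3.2), (4.3), and the bounds for $\mathcal B$ with $q=2,3,p$,
$$|I_l|\le C\Big(m^{1/2}E_l^{1/2}\|u\|_2+\mu_1\|\mathcal D(u)\|_p^{p-1}\|u\|_p+|\alpha_i|\,\|u\|_2^2+\|u\|_3^3\Big),$$
with all norms taken on $\omega_l$. Since $R_i\le1$, (5.2) gives $|I_l|\le CB_l$. The lemma now follows from (3.1), (5.4) and the choice of $\kappa_i$. $\square$

**Lemma 5.2.** *Assume $R_i\le\kappa_i$ for all $i$. Let $u\in X$ have zero fluxes and satisfy $E=\int_\Omega f<\infty$. If (2.1) holds for $v=a+u$ and $\phi=\Phi_{\zeta_k}u$ for all large $k$, then*
$$
E\le K\Big(\alpha^{p/(p-2)}+\big(\nu(\alpha)\alpha+\alpha^2\big)^{p/(p-1)}\Big).\tag{5.6}
$$

**Proof.** By (5.2), $B_k^i\to0$ as $k\to\infty$. Each $E^i_l$ occurs in at most three of the $\hat E^i_l$. Thus (5.5) with $\zeta=\zeta_k$, together with (5.1), gives in the limit
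$$2^{-p-1}E\le K\alpha M^2+K\big(\nu(\alpha)\alpha+\alpha^2\big)M,\qquad M=\|u\|_{W^{1,p}(\Omega(2))}.$$
By Korn's inequality, $M\le KE^{1/p}$. Since $p>2$, Young's inequality yields (5.6). $\square$

**Theorem 5.1.** *Assume $R_i\le\kappa_i$ for all $i$. For every integer $n\ge2$ there is a test field $u_n$, vanishing outside $\Omega(n)$, such that $v_n=a+u_n$ satisfies (2.1) for all test fields vanishing outside $\Omega(n)$. Moreover, $u_n$ satisfies (5.6).*

**Proof.** On the solenoidal subspace of $W^{1,p}_0(\Omega(n))$, the left side of (2.1), with $v=a+u$, defines an operator $\mathcal A(u)$. Its viscous part is bounded, continuous and monotone. Its convective part is completely continuous, because $W^{1,p}$ embeds compactly in $L^4$.

Since $\int(v\cdot\nabla u)\cdot u=0$, the convective part of $\langle\mathcal A(u),u\rangle$ is $O(1+\|u\|_{W^{1,p}}^2)$. By (3.1) and $p>2$, the operator $\mathcal A$ is coercive. A bounded coercive pseudomonotone operator on a separable reflexive space is surjective [12, Chapter 2, Theorem 2.7], so $u_n$ exists. For $k\ge n$ we have $\Phi_{\zeta_k}u_n=u_n$, and Lemma 5.2 applies. $\square$

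## 6. Solvability of Leray's problem

### 6.1. Part 1. Behaviour of solutions in an outlet

**Theorem 6.1.** *Let $v$ be any solution of Ladyzhenskaya–Solonnikov Problem I, and suppose that $R_i\le\kappa_i$ for some $i$. Then*
$$\int_{\Omega_i}|\nabla(v-v_{P_i})|^p\,dx<\infty .$$
*Except possibly when $p>3$ and $\mu_0=\alpha_i=0$, there are $M,\sigma>0$ such that*
$$
\int_{\Omega_i\setminus\Omega_i(t)}|\nabla(v-v_{P_i})|^p\,dx\le Me^{-\sigma t},\qquad t\ge1.\tag{6.1}
$$

**Proof.** Put $u=v-a$. For $2\le j<k$, let $\zeta$ be the cutoff that rises from $0$ to $1$ on $\omega^i_j$, falls back to $0$ on $\omega^i_k$, and vanishes in the rest of $\Omega$ outside the cells $j,\dots,k$. The first two terms on the right of (5.5) vanish. Hence
$$2^{-p}\sum_{l=j+1}^{k-1}E_l\le2^{-p-1}\sum_{l=j-1}^{k+1}E_l+C(B_j+B_k).$$
Adding the four missing terms to both sides, we obtain
$$
\sum_{l=j-1}^{k+1}E_l\le C(B_j+B_k).\tag{6.2}
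$$

By (2.3) and (4.3), $\sum_{l\le k}E_l=O(k)$. Thus $\liminf_k\hat E_k<\infty$, and (5.2) gives $\liminf_kB_k<\infty$. It follows from (6.2) that $\sum_lE_l<\infty$, which proves the first assertion.

Consequently $B_k\to0$. Setting $Y_j=\sum_{l\ge j}E_l$, we deduce from (6.2) that
$$Y_{j-1}\le CB_j,\qquad j\ge2 .$$
If $p\le3$, the last inequality in (5.2) shows that $B_j/\hat E_j$ is bounded as $j\to\infty$. If $p>3$ and $m_i>0$, the same follows from (5.3). In either case there is $M_1>1$ such that $Y_{j-1}\le M_1(Y_{j-1}-Y_{j+2})$ for large $j$, that is,
$$
Y_{j+2}\le(1-M_1^{-1})Y_{j-1}.\tag{6.3}
$$
Iteration and (5.2) prove (6.1). $\square$

### 6.2. Part 2. Existence

**Theorem 6.2.** *Let $\sum_i\alpha_i=0$ and $R_i\le\kappa_i$ for all $i$. Then Leray's problem has a solution, and its solutions are exactly those of Ladyzhenskaya–Solonnikov Problem I. The hypothesis $R_i\le\kappa_i$ holds in each of the following cases:*

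*(i) $p>3$, and every nonzero flux satisfies $|\alpha_i|\ge(\kappa\mu_1)^{-1/(p-3)}$;*

*(ii) $p\ge3$ and $\mu_0^{p-3}\mu_1\ge\kappa^{2-p}$, with arbitrary fluxes (for $p=3$ this condition means $\mu_1\ge1/\kappa$);*

*(iii) $2<p<3$, and $|\alpha_i|\le(\kappa\mu_1)^{1/(3-p)}$ for all $i$.*

**Proof.** By (5.6) and Korn's inequality, the fields $v_n$ of Theorem 5.1 are bounded in every $W^{1,p}(\Omega(k))$. Lemma 3.4 gives a subsequence converging to a weak solution $v=a+u$. By Fatou's lemma, $u$ satisfies (5.6), so $v$ satisfies (2.4). The two problems have the same solutions by Theorem 6.1.

For $\alpha_i\ne0$ we have $R_i\le|\alpha_i|^{3-p}/\mu_1$, which gives (i) and (iii). If $p\ge3$, then $|\alpha_i|\le(m_i/\mu_1)^{1/(p-2)}$ and $m_i\ge\mu_0$. Hence
$$R_i\le(m_i^{p-3}\mu_1)^{-1/(p-2)}\le(\mu_0^{p-3}\mu_1)^{-1/(p-2)},$$
which gives (ii). $\square$

**Remark 6.1.** Suppose that $\Sigma_i=h\Sigma_i^*$ for fixed sections $\Sigma_i^*$, with corresponding constant $\kappa^*$. The substitution $x=h\tilde x$ replaces $(\mu_0,\mu_1)$ by $(\mu_0h^{-1},\mu_1h^{1-p})$. Condition (ii) for the rescaled problem reads
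$$h^2\le\kappa^*(\mu_0^{p-3}\mu_1)^{1/(p-2)} .$$
Thus, for any fluid with $p\ge3$ and $\mu_0>0$, Leray's problem is solvable for **every** flux once the outlets are thin enough, whatever the junction.

### 6.3. Part 3. Uniqueness in straight pipes

**Theorem 6.3.** *Let $\Omega=\mathbb R\times\Sigma$, and let the Reynolds number of the flux be at most $\kappa$. Then Poiseuille flow is the only solution of Ladyzhenskaya–Solonnikov Problem I. In particular, this holds in cases (i)–(iii) of Theorem 6.2.*

**Proof.** Take $a=v_P$ throughout $\Omega$. Then $F=0$, and the proof of (6.2) applies to all integers $j<k$. By (2.3), $B_j$ and $B_k$ stay bounded along some sequences $j\to-\infty$ and $k\to\infty$. Hence $\sum_{l\in\mathbb Z}E_l<\infty$. It follows that $B_j,B_k\to0$, and (6.2) now gives $\sum_lE_l=0$. Thus $v=v_P$. $\square$

## 7. Behaviour of solutions at large flux

### 7.1. Part 1. Uniform estimate for $p\ge3$

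**Theorem 7.1.** *Let $p\ge3$ and $R_i\le\kappa_i$ for all $i$. If $p>3$ and $\mu_0=0$, assume also that all fluxes are nonzero.*

*(i) There are $K,\sigma>0$, independent of the fluxes, such that every solution of Ladyzhenskaya–Solonnikov Problem I satisfies*
$$
\int_{\Omega(1)}|\nabla v|^p+\sum_i\,\sup_{t\ge1}\,e^{\sigma t}\int_{\Omega_i\setminus\Omega_i(t)}|\nabla(v-v_{P_i})|^p\le K(1+\alpha)^p.\tag{7.1}
$$

*(ii) Let $p>3$, fix nonzero $\gamma_i$ with $\sum\gamma_i=0$, and let $v_\lambda$ be any such solution with fluxes $\lambda\gamma_i$. As $\lambda\to\infty$, $v_\lambda/\lambda$ converges in every $W^{1,p}(\Omega(k))$ to the unique field $V\in X$ satisfying*
$$-\operatorname{div}\big(|\mathcal D(V)|^{p-2}\mathcal D(V)\big)+\nabla\pi=0,\qquad\int_{\Omega_i}|\nabla(V-\gamma_iW^0_i\mathbf e_1)|^p<\infty\quad(1\le i\le N).$$

**Proof.** (i) By Theorem 6.1, Lemma 5.2 applies to $u=v-a$. For $p\ge3$ we have $p/(p-2)\le p$ and $2p/(p-1)\le p$. Hence (5.6) gives $E\le K(1+\alpha)^p$.

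It remains to check that $B_j\le K\hat E_j$ for all $j\ge2$. For $p=3$ this follows from (5.2). For $p>3$ it follows from (5.3), because $\Lambda\le(\mu_0^{p-3}\mu_1)^{-1/(p-2)}$ if $\mu_0>0$, while $\Lambda=R_i\le1$ if $\mu_0=0$. Thus (6.3) holds for all $j\ge2$ with $M_1$ independent of the fluxes, and (7.1) follows.

(ii) The fields $v_\lambda/\lambda$ satisfy the hypotheses of Lemma 3.4, with coefficients $\mu_0\lambda^{2-p}\to0$ and $\lambda^{3-p}\to0$. By (7.1) and the last assertion of Lemma 4.1, every subsequential limit has the stated properties.

Let $z$ be the difference of two fields with these properties. Then $z$ has zero fluxes, and $\|z\|_{p,\omega_k^i}\to0$. The two stresses are bounded in $L^{p/(p-1)}(\omega_k^i)$. Testing with $\Phi_{\zeta_k}z$ and using (3.1), we find that $\int_{\Omega(k)}|\mathcal D(z)|^p$ is at most a constant, independent of $k$, times $\sum_i\|z\|_{p,\omega^i_k}$. Hence $z=0$, and the whole family converges. $\square$

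### 7.2. Part 2. Failure of the uniform estimate for $2<p<3$

By a *wall* of $\Omega_i$ we mean a set $(0,\infty)\times\Gamma$, where $\Gamma$ is a connected component of $\partial\Sigma_i$.

**Theorem 7.2.** *Let $2<p<3$, $N=2$ and $\Sigma_2=h\Sigma_1$ with $h\ne1$. Assume that some connected component of $\partial\Omega$ contains a wall of each outlet. Then no sequence of weak solutions with fluxes $\alpha_1=-\alpha_2=\lambda_n\to\infty$ satisfies (7.1) with fixed $K,\sigma>0$.*

**Proof.** Suppose that such solutions $v_n$ exist. A subsequence of $v_n/\lambda_n$ converges weakly, in every $W^{1,p}(\Omega(k))$, to a field $V\in X$. After division of (2.1) by $\lambda_n^2$, the viscous term is $O(\lambda_n^{-1}+\lambda_n^{p-3})$ and so tends to zero. Hence
$$V\cdot\nabla V+\nabla\Pi=0$$
for a function $\Pi$ that belongs to every $W^{1,3/2}(\Omega(k))$. By (7.1) and Lemma 4.1,
$$
\|V-W_1^0\mathbf e_1\|_{W^{1,p}(\omega^1_k)}+\|V+W_2^0\mathbf e_1\|_{W^{1,p}(\omega^2_k)}\to0\qquad(k\to\infty).\tag{7.2}
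$$

The trace of $\Pi$ is locally constant on $\partial\Omega$. This fact goes back to [2, 9], and we recall the argument. Near a boundary point, write $\Omega$ as $\{x_d>\varphi(\bar x)\}$ with $\varphi$ Lipschitz, and put $P(\bar x,s)=\Pi(\bar x,\varphi(\bar x)+s)$. Since $|\nabla\Pi|\le|V||\nabla V|$ and $V$ vanishes on the boundary, Hardy's inequality gives, locally,
$$\iint s^{-1}|\nabla_{\bar x}P|\,d\bar x\,ds<\infty .$$
Thus $\nabla_{\bar x}P(\cdot,s)\to0$ in $L^1$ along a sequence $s\to0$, and the trace has zero gradient.

We may therefore assume that $\Pi=0$ on a wall of each outlet. By (7.2), $\|\nabla\Pi\|_{3/2,\omega^i_k}\to0$. The inequalities of Poincaré and Sobolev then give $\|\Pi\|_{3,\omega^i_k}\to0$.

The Euler equation implies $V\cdot\nabla(\Pi+\frac12|V|^2)=0$. Multiplying by $\zeta_k$ and integrating by parts, we get
$$\sum_{i=1}^2\int_{\omega^i_k}\big(\Pi+\tfrac12|V|^2\big)V_1\,dx=0 .$$
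Letting $k\to\infty$, we conclude that $\int_{\Sigma_1}(W_1^0)^3=\int_{\Sigma_2}(W_2^0)^3$. But $W_2^0(y)=h^{1-d}W_1^0(y/h)$, so the second integral is $h^{2-2d}$ times the first, which is positive. This contradicts $h\ne1$. $\square$
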